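\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pt}{\partial_t}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Large data for the 3D PKS-NS system via vibration]{Global bounded solutions of the 3D Patlak-Keller-Segel-Navier-Stokes system with arbitrarily large data via vibration}
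\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the 3D Patlak-Keller-Segel-Navier-Stokes system can blow up in finite time, and the known ways of preventing this by Couette flow require a smallness condition on the initial velocity. We remove all smallness conditions by means of a body force that is fixed in advance. The domain is any smooth bounded domain, or a finite channel with Couette flow of any strength, and the walls are no-slip. For the Navier-Stokes equations alone we prove that, given $K$, there is one smooth force, acting for an arbitrarily short time, under which every initial perturbation of $H^1$ norm at most $K$ produces a global smooth solution. For the coupled system we obtain global bounded solutions with arbitrary cell mass and arbitrary initial velocity, with or without a logistic source. The force makes the fluid vibrate at a small scale, and the averaged Reynolds stress of the vibration damps all perturbations as strongly as we wish.
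\end{abstract}

\maketitle

\section{Introduction}

We study the 3D parabolic-elliptic Patlak-Keller-Segel (PKS) system with logistic source in a Navier-Stokes (NS) fluid:
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\pt n+v\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c)-\mu n^2,\\
\Delta c+n-c=0,\\
\pt v+v\cdot\nabla v+\nabla P=\Delta v+n\nabla\phi+f,\qquad \nabla\cdot v=0,\\
(n,v)|_{t=0}=(n_{\rm in},v_{\rm in}).
\end{array}\right.
\end{equation}
The unknowns are the cell density $n$, the chemoattractant $c$, the velocity $v$ and the pressure $P$. The constant $\mu\ge0$, the smooth field $\nabla\phi$ and the body force $f$ are given. The domain $\Omega$ and a reference flow $v_*$ are as follows:
\begin{itemize}
\item either $\Omega\subset\mathbb R^3$ is any smooth bounded connected domain and $v_*=0$,
\item or $\Omega=\mathbb T\times(-1,1)\times\mathbb T$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$, and $v_*=(Ay,0,0)$ is the Couette flow of any amplitude $A\in\mathbb R$.
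\end{itemize}
We impose the no-slip condition $v=v_*$ on $\partial\Omega$, together with one of
\begin{equation}\label{bc}
{\rm (D)}\quad n=c=0,\qquad\qquad {\rm (N)}\quad \partial_\nu n=\partial_\nu c=0\qquad\text{on }\partial\Omega,
\end{equation}
where $\nu$ is the outer normal.

Without the fluid, \eqref{sys} is the model of Patlak \cite{Pa} and Keller-Segel \cite{KS}. In three dimensions and for $\mu=0$, Nagai \cite{Na} found blow-up at arbitrarily small mass. Tello-Winkler \cite{TeW} proved boundedness for $\mu>\frac13$. Liu-Wang-Zhou \cite{LWZ} constructed blow-up in $\mathbb R^3$, with $\Delta c+n=0$, for every $\mu<\frac13$, and Li-Zhou \cite{LZ} constructed blow-up for the undamped system coupled to the NS equations.

A strong flow can prevent the collapse. For a prescribed velocity this was shown by Kiselev-Xu \cite{KX}, Bedrossian-He \cite{BH} and Iyer-Xu-Zlato\v s \cite{IXZ}. For an active fluid in two dimensions, see Zeng-Zhang-Zi \cite{ZZZ}, Hu-Kiselev-Yao \cite{HKY} and the recent work \cite{CCWZ}. The 3D PKS-NS system near Couette flow was treated by Cui-Wang-Wang \cite{CWW} and Cui-Wang-Wang-Wei \cite{CWWW}. The starting point of the present paper is the following result in the channel.

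\begin{Thm}[Cui-Wang-Wang-Wei-Yang \cite{CWWWY}]\label{thm:old}
Consider \eqref{sys} in the channel with {\rm (D)}, $\phi=x$ and $f=0$. Let $0\le n_{\rm in}\in L^\infty\cap H^1$, and suppose that $\mu>0$ or $\|n_{\rm in}\|_{L^1}<\frac{8\pi}{9}$. If $A$ is large enough in terms of the data and
\[
\|v_{\rm in}-v_*\|_{H^2}\le C_0A^{-\epsilon_1},\qquad \epsilon_1>\tfrac23,
\]
then the solution is global.
\end{Thm}

The three-dimensional results just quoted all require the velocity perturbation, or some of its components, to be small. The reason lies in the fluid. The choice $n=0$ in \eqref{sys} gives the 3D NS equations. A strong Couette flow does not bring large data under control there, since it amplifies perturbations through the lift-up effect. The stability theorem of Chen-Wei-Zhang \cite{CWZ} in the channel needs $\|v_{\rm in}-v_*\|_{H^2}\le c_0$ with a small constant $c_0$. One is therefore led to ask:
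\begin{quote}
\emph{Can a flow, driven in a way that is chosen in advance, prevent the blow-up of both the cells and the fluid for arbitrarily large data?}
\end{quote}

For the NS equations alone, several kinds of large data results are known. Controllability theorems, such as those of Fursikov-Imanuvilov \cite{FI} and Shirikyan \cite{Sh}, provide a force that depends on the initial datum. Babin-Mahalov-Nicolaenko \cite{BMN} proved global regularity on a torus under a strong Coriolis force. Flandoli-Luo \cite{FL} and Flandoli-Hofmanov\'a-Luo-Nilssen \cite{FHLN} treated any given ball of data on the torus by adding to the vorticity equation a transport term, without the accompanying stretching term. In the last three works the added term is linear in the unknown. Here $f$ is a given function of $(t,\bx)$, so the flow that it drives both transports and stretches perturbations.

We answer the question affirmatively. Let $V=\{u\in H^1_0(\Omega)^3:\dv u=0\}$.

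\begin{Thm}\label{thm:main}
Let $\mu\ge0$ and $K,\tau>0$. There exists a smooth force $f$, depending only on $\Omega,v_*,\phi,\mu,K,\tau$ and the choice in \eqref{bc}, with the following property. For all $n_{\rm in}\ge0$ and $v_{\rm in}\in v_*+V$ such that
\[
\|n_{\rm in}\|_{L^\infty}+\|v_{\rm in}-v_*\|_{H^1}\le K,
\]
the solution of \eqref{sys} is global, smooth for $t>0$, and satisfies
\[
\sup_{t\ge0}\big(\|n(t)\|_{L^\infty}+\|v(t)\|_{H^1}\big)<\infty.
\]
The force can be chosen as follows.
\begin{itemize}
\item Case I (condition {\rm (D)}): $f\in C_c^\infty((0,\tau)\times\Omega)$. Moreover, $\|n(t)\|_{L^2}+\|v(t)-v_*\|_{H^1}\to0$ as $t\to\infty$.
\item Case II (condition {\rm (N)}): $f$ vanishes near $\partial\Omega$ and is periodic in time, with period less than $\tau$.
\end{itemize}
\end{Thm}

The main part of the proof concerns the fluid, and gives the following.

\begin{Thm}\label{thm:NS}
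For all $K,\tau,\delta>0$ there exists $f\in C_c^\infty((0,\tau)\times\Omega)$ such that, for every $v_{\rm in}\in v_*+V$ with $\|v_{\rm in}-v_*\|_{H^1}\le K$, the problem
\[
\pt v+v\cdot\nabla v+\nabla P=\Delta v+f,\qquad\nabla\cdot v=0,\qquad v|_{\partial\Omega}=v_*,\qquad v|_{t=0}=v_{\rm in}
\]
has a global solution which is smooth for $t>0$. It satisfies $\|v(t)-v_*\|_{H^1}\le\delta$ for $t\ge\tau$, and $v(t)\to v_*$ in $H^1$ as $t\to\infty$.
\end{Thm}

\begin{Rem}
The same force serves the whole ball of data, and its radius $K$ is arbitrary. In the channel, $K$ may be much larger than $A$. I am not aware of an earlier result of this kind for the 3D NS equations with an additive force.
\end{Rem}

\begin{Rem}
In contrast with Theorem \ref{thm:old}, there is no smallness condition on the velocity or the mass, no lower bound on $A$, and no need for a logistic source. In Case II with $\mu=0$ the mass is conserved, so no cells are removed. The price is the force. It is large in strong norms, and since its frequency is found by compactness, we have no explicit bound for it. Nothing is claimed for $f=0$.
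\end{Rem}

\begin{Rem}\label{rem:credit}
That a small-scale forced flow can exert a Reynolds stress linear in the large-scale velocity is the anisotropic kinetic alpha effect. Frisch-She-Sulem \cite{FSS} derived it formally as a source of instability. We modulate it in space so that it produces damping, and we justify the averaging for the nonlinear problem. Building a prescribed stress from plane waves is an idea familiar from convex integration \cite{DS} and from the control method of Agrachev-Sarychev \cite{AS}. The splitting in Lemma \ref{lem:uniform} is in the spirit of paracontrolled calculus \cite{GIP}, and the boundary layer in Section \ref{sec:av} is of the noncharacteristic type studied by Temam-Wang \cite{TW}. The treatment of the density follows the scheme of \cite{KX,IXZ}.
\end{Rem}

\begin{Rem}\label{rem:local}
We use the standard local theory (see \cite{Te} for the fluid part). For data as above and smooth $f$, \eqref{sys} has a unique maximal solution with $n,c\ge0$. It is smooth for $t>0$ and continues as long as $\|n\|_{L^\infty}+\|v-v_*\|_{H^1}$ stays bounded. When $f=0$, a bound on this quantity at $t=0$ gives a uniform existence time, a uniform bound on the same quantity up to that time, and a uniform bound on $\|v(t)\|_{H^5}$ at each fixed small $t>0$.
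\end{Rem}

\noindent\textbf{Notations}:
\begin{itemize}
\item Points of $\Omega$ are $\bx=(x,y,z)$, and $e_1,e_2,e_3$ is the standard basis. For vectors we write $a\odot b=a\otimes b+b\otimes a$. The Leray projection is $\PP$.
\item $Q_t=(0,t)\times\Omega$ and $Q=Q_T$. The norm of $L^p(Q)$ is $\|\cdot\|_p$ and its pairing is $\langle\cdot,\cdot\rangle$. The norm of $L^p(\Omega)$ is $\|\cdot\|_{L^p}$.
\item A \emph{strong solution} of a fluid equation belongs to $H^1(0,T;L^2)\cap L^2(0,T;H^2\cap V)$.
\item A \emph{background flow} is a smooth divergence-free field on $\overline Q$ that is tangent to $\partial\Omega$.
\item $\cD_K$ is the set of pairs $(u_0,g)$ with $u_0\in V$, $\|u_0\|_{H^5}\le K$ and $\|g\|_{L^\infty(0,T;L^2)}\le K$.
\item $\Pi_0$ is the orthogonal projection of $L^2(\Omega)$ onto the constants. We set $\Pi=0$ under (D) and $\Pi=\Pi_0$ under (N).
\end{itemize}

Section \ref{sec:key} explains the mechanism and reduces both theorems to three propositions. These are proved in Sections \ref{sec:vib}, \ref{sec:av} and \ref{sec:dens}. The appendix collects the facts we need about the Stokes system and about small data.

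\section{Key ideas and proof of the main results}\label{sec:key}

\subsection{Decomposition of the velocity}

We write
\[
v=b+\vartheta+u,\qquad \vartheta=\curl\psi,\qquad\psi\in C_c^\infty(Q)^3.
\]
Here $b$ is a background flow with $b-v_*\in C_c^\infty(Q)$, which will mix the cells, and $\vartheta$ is the vibration. We choose the force so that $\bar v=b+\vartheta$ is an exact solution:
\begin{equation}\label{force}
f=\pt\bar v+\bar v\cdot\nabla\bar v-\Delta\bar v.
\end{equation}
Since $v_*$ is a steady solution, $f\in C_c^\infty(Q)$. With $g=n\nabla\phi$, the perturbation solves
\begin{equation}\label{pert}
\pt u-\Delta u+\nabla P+\dv\big(u\otimes u+(b+\vartheta)\odot u\big)=g,\qquad u(t)\in V,\quad u(0)=u_0.
\end{equation}

\subsection{Turning a vibration into a damping}

Consider a single wave
\[
\vartheta=N^{\frac12}a\,\xi\cos\theta,\qquad\theta=Nk\cdot\bx+N^2|k|^2t,\qquad\xi\perp k,\qquad N\gg1.
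\]
A slowly varying perturbation $U$ responds to the term $U\cdot\nabla\vartheta$ with the small oscillation
\[
u'\approx N^{-\frac12}\frac{a\,(k\cdot U)}{2|k|^2}(\sin\theta-\cos\theta)\,\xi.
\]
The stress $\vartheta\odot u'$ is of order one, and its mean is $-\frac{a^2}{2|k|^2}(k\cdot U)\,\xi\otimes\xi$. By superposing waves we can make the mean stress equal to $\lambda\beta\odot U$, up to a pressure, for \emph{any} vector field $\beta$ and any $\lambda>0$. If the vibration stops at a time $t_1\le T$, the averaged problem is
\begin{equation}\label{av}
\pt U-\Delta U+\nabla P+\dv\big(U\otimes U+(b+\lambda\one_{\{t<t_1\}}\beta)\odot U\big)=g,\qquad U(t)\in V,\quad U(0)=u_0.
\end{equation}

The gain is that $\beta$ need not be divergence-free. We take it to be expanding. It then carries the momentum of $U$ to the walls, where viscosity destroys it, and this damps $U$ at a rate proportional to $\lambda$. For large $\lambda$ the damping dominates the nonlinearity and every instability of $b$, including the lift-up effect.

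Strong solutions of \eqref{pert} and \eqref{av} exist locally, are unique, and obey the usual estimates
\begin{equation}\label{std}
\begin{aligned}
\frac d{dt}\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2&\le C\|u\|_{L^2}^2+2\|g\|_{L^2}\|u\|_{L^2},\\
\frac d{dt}\|\nabla u\|_{L^2}^2&\le C\big(1+\|u\|_{L^6}^4\big)\|\nabla u\|_{L^2}^2+C\|g\|_{L^2}^2.
\end{aligned}
\end{equation}
The constant depends on $\Omega$ and on the $W^{1,\infty}$ norm of the drift at the time in question. In particular, a strong solution continues as long as its norm in $L^6(Q_t)$ stays bounded.

\subsection{Treatment of the cell density}

Since $\vartheta\cdot\nabla n=\dv(\psi\times\nabla n)$ and $\psi$ is small, the cells hardly feel the vibration. Once $u$ is small they are in effect transported by $b$, which we are free to choose. For every divergence-free $v$ tangent to $\partial\Omega$ and every $p\ge2$, the first two equations of \eqref{sys} and $c\ge0$ give
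\begin{equation}\label{Lp}
\frac d{dt}\int_\Omega n^p+\frac{4(p-1)}p\int_\Omega|\nabla n^{p/2}|^2\le(p-1)\int_\Omega n^{p+1}.
\end{equation}
Thus it will be enough to control $\|n\|_{L^2}$.

\subsection{Main steps and proof of the theorems}\

\textbf{Step 1.} We state three propositions.

\begin{Prop}\label{prop:vib}
Let $b$ be a background flow, $\beta\in C^\infty(\overline\Omega)^3$, $\lambda>0$ and $0<t_1\le T$. Assume that for every pair in $\cD_K$ the problem \eqref{av} has a strong solution on $[0,T]$, and that the set $\mathcal U$ of these solutions is bounded in $L^6(Q)$. Then for every $\delta>0$ there is $\psi\in C_c^\infty(Q_{t_1})^3$ with $\|\psi\|_\infty\le\delta$ such that, for every $(u_0,g)\in\cD_K$, the problem \eqref{pert} has a strong solution $u$ on $[0,T]$ and
\[
\inf_{U\in\mathcal U}\|u-U\|_6\le\delta.
\]
\end{Prop}

\begin{Prop}\label{prop:av}
There are $\beta\in C^\infty(\overline\Omega)^3$ and $\gamma>0$, depending only on $\Omega$, with the following property. Given a background flow $b$ and $K>0$, there are $C$ and $\lambda_0$ such that for $\lambda\ge\lambda_0$ and $(u_0,g)\in\cD_K$, the problem \eqref{av} with $t_1=T$ has a strong solution on $[0,T]$, and
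\[
\|U(t)\|_{L^6}\le C,\qquad\|U(t)\|_{L^2}\le C\big(e^{-\gamma\lambda t}+\lambda^{-1}\big),\qquad\|\nabla U(t)\|_{L^2}\le C\big(\lambda e^{-\gamma\lambda t}+1\big).
\]
\end{Prop}

\begin{Prop}\label{prop:dens}
{\rm (i)} If a solution of \eqref{sys} satisfies $\|n_{\rm in}\|_{L^\infty}\le K$ and $\|n(t)\|_{L^2}\le B$ on $[0,T_*]$, then $\|n(t)\|_{L^\infty}\le L$ there, where $L$ depends only on $\Omega,K,B$.

{\rm (ii)} For all $T,\delta>0$ there is a background flow $b$ with $b-v_*\in C_c^\infty(Q)$ such that every solution of $\pt\tilde n+b\cdot\nabla\tilde n=\Delta\tilde n$, with the boundary condition of $n$, satisfies
\[
\|\tilde n(T)\|_{L^2}\le\|\Pi\tilde n(0)\|_{L^2}+\delta\|\tilde n(0)\|_{L^2}.
\]
\end{Prop}

\textbf{Step 2.} The first two propositions allow us to impose any background flow on the fluid.

\begin{Lem}\label{lem:vel}
Let $b$ be a background flow and $K,\delta>0$. There is $\psi\in C_c^\infty(Q)^3$ with $\|\psi\|_\infty\le\delta$ such that for every $(u_0,g)\in\cD_K$ the problem \eqref{pert} has a strong solution on $[0,T]$, and
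\[
\|u\|_2+\|u(T)\|_{H^1}\le\delta.
\]
These solutions are uniformly bounded in $L^\infty(0,T;H^1)$.
\end{Lem}

\begin{proof}
In this proof $C$ depends only on $\Omega,T,b,K$. Let $0<s<\min\{1,T/2\}$ and $t_1=T-s$. Take $\lambda\ge\max\{\lambda_0,1/s\}$ with $\lambda e^{-\gamma\lambda T/2}\le1$. By Proposition \ref{prop:av}, the solution of \eqref{av} exists on $[0,t_1]$, and $\|U(t_1)\|_{H^1}\le C$, $\|U(t_1)\|_{L^2}\le Cs$. After $t_1$ the drift is just $b$. So if $s$ is small, \eqref{std} shows that $U$ extends to $[t_1,T]$ with $\|U\|_{H^1}\le C$ and $\|U\|_{L^2}\le Cs$ there.

Proposition \ref{prop:vib}, with accuracy $s^{3/2}$, now gives $\psi$ such that $\|\psi\|_\infty\le s^{3/2}$ and
\[
\|u\|_6\le C,\qquad\|u\|_2^2\le Cs,\qquad\int_{t_1}^T\|u\|_{L^2}^2\,dt\le Cs^3.
\]
On $(t_1,T)$ we have $\vartheta=0$. In the first half of this interval there is a time at which $\|u\|_{L^2}\le Cs$. By the first inequality in \eqref{std}, $\int_{T-s/2}^T\|\nabla u\|_{L^2}^2dt\le Cs^2$. Hence $\|\nabla u\|_{L^2}^2\le Cs$ at some time in $(T-s/2,T)$, and the second inequality gives $\|\nabla u(T)\|_{L^2}^2\le Cs$. We take $s$ small. The last assertion follows from \eqref{std}, since $\vartheta$ is now fixed.
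\end{proof}

\textbf{Step 3.} We construct one cycle of the force for the coupled system.

\begin{Lem}\label{lem:cycle}
Let $K,L,\epsilon,\tau>0$. There are $T\in(0,\tau/2)$ and $f\in C_c^\infty((T,2T)\times\Omega)$ such that, whenever $\|n_{\rm in}\|_{L^\infty}\le L$ and $\|v_{\rm in}-v_*\|_{H^1}\le K$, the solution of \eqref{sys} exists on $[0,2T]$. On this interval $\|v\|_{H^1}$ is bounded uniformly in the data and $\|n\|_{L^2}\le2\|n_{\rm in}\|_{L^2}$. Moreover,
\[
\|n(2T)\|_{L^2}\le\|\Pi n_{\rm in}\|_{L^2}+\epsilon,\qquad\|v(2T)-v_*\|_{H^1}\le\epsilon.
\]
\end{Lem}

\begin{proof}
Let $T\le1/(4L)$, and let $C_L$ denote constants depending only on $L$ and $\Omega$. We have
\[
\pt n+(v+\nabla c)\cdot\nabla n-\Delta n\le n^2.
\]
So, for any force, the maximum principle gives $n\le2L$ as long as the solution exists and $t\le2T$. Then \eqref{Lp} with $p=2$ gives $\|n\|_{L^2}\le2\|n_{\rm in}\|_{L^2}$ and $\int\|\nabla n\|_{L^2}^2dt\le C_L$.

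We put $f=0$ on $[0,T]$. By Remark \ref{rem:local}, if $T$ is small the solution exists there, and $\|v(T)-v_*\|_{H^5}\le K_1$ uniformly in the data. We may assume $K_1\ge2L\|\nabla\phi\|_{L^2}$.

On $[T,2T]$, after a shift of time, take $b$ from Proposition \ref{prop:dens}(ii) with a number $\delta\le\epsilon$. Then take $\psi$ from Lemma \ref{lem:vel} for $b,K_1,\delta$, and define $f$ by \eqref{force}. Let $g=n\nabla\phi$, extended by zero beyond the lifespan if necessary. Then $(v(T)-v_*,g)\in\cD_{K_1}$. By uniqueness, $u=v-b-\vartheta$ is the solution given by Lemma \ref{lem:vel}. It is bounded in $H^1$, so $(n,v)$ exists up to $2T$, and $\|v(2T)-v_*\|_{H^1}\le\delta$.

Let $\tilde n$ be the solution in Proposition \ref{prop:dens}(ii) with $\tilde n(T)=n(T)$. Then
\[
(\pt+b\cdot\nabla-\Delta)(n-\tilde n)=-\dv F-\mu n^2,\qquad F=nu+n\nabla c+\psi\times\nabla n.
\]
We test with $(n-\tilde n)_+$. There is no boundary term, since $F\cdot\nu=0$ under (N). Using $\|\nabla c\|_{L^2}\le\|n\|_{L^2}$, we get
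\[
\|(n-\tilde n)_+(2T)\|_{L^2}^2\le\frac12\int_T^{2T}\|F\|_{L^2}^2\,dt\le C_L(T+\delta^2).
\]
Since $0\le n\le\tilde n+(n-\tilde n)_+$ and the mass does not increase,
\[
\|n(2T)\|_{L^2}\le\|\Pi n_{\rm in}\|_{L^2}+C_L(\sqrt T+\delta).
\]
It remains to choose first $T$ and then $\delta$ small.
\end{proof}

\textbf{Step 4.} We conclude.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $K\ge1$. Put $B=K|\Omega|^{1/2}+1$, and let $L\ge K$ be the constant of Proposition \ref{prop:dens}(i) for $K$ and $2B$. Take $T$ and $f$ from Lemma \ref{lem:cycle} with some $\epsilon\le1$.

In Case II we extend $f$ with period $2T$. Suppose that the solution exists on $[0,2jT]$ with $\|n\|_{L^2}\le2B$, and that at $t=2jT$ we have $\|n\|_{L^2}\le B$ and $\|v-v_*\|_{H^1}\le K$. This holds for $j=0$. Proposition \ref{prop:dens}(i) gives $\|n(2jT)\|_{L^\infty}\le L$, and $\|\Pi n(2jT)\|_{L^2}\le K|\Omega|^{1/2}$ because the mass does not increase. Lemma \ref{lem:cycle} then gives the same statements for $j+1$. The solution is thus global and bounded.

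In Case I we put $f=0$ for $t\ge2T$. At that time $\|n\|_{L^2}\le\epsilon$ and $\|v-v_*\|_{H^1}\le\epsilon$. Under (D) we have $\int n^3\le C\|n\|_{L^2}\|\nabla n\|_{L^2}^2$. So for small $\epsilon$, \eqref{Lp} yields
\[
\frac d{dt}\|n\|_{L^2}^2+\|\nabla n\|_{L^2}^2\le0\qquad\text{for }t\ge2T,
\]
as long as the solution exists. Hence $\|n\|_{L^2}$ decays exponentially, $\|n\|_{L^\infty}\le L$, and $n\nabla\phi$ has norm at most $C\epsilon$ in $L^2_tL^2_{\bx}$ after time $2T$. For small $\epsilon$, Lemma \ref{lem:small} bounds $v-v_*$ in $H^1$. The solution is therefore global, and $v\to v_*$ by the same lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NS}]
Apply Lemma \ref{lem:cycle} with $n_{\rm in}=0$ and small $\epsilon$, and then Lemma \ref{lem:small} with $g=0$. In this case one may take $b=v_*$ in the proof of Lemma \ref{lem:cycle}, so that the force drives only the vibration.
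\end{proof}

\section{The averaged stress of a vibration: Proof of Proposition \ref{prop:vib}}\label{sec:vib}

Let $\cS^*h$ be the solution $\varphi$ of the backward Stokes problem
\begin{equation}\label{back}
-\pt\varphi-\Delta\varphi+\nabla\pi=h,\qquad\dv\varphi=0,\qquad\varphi|_{\partial\Omega}=0,\qquad\varphi(T)=0.
\end{equation}
For a matrix field $F$, define $\cG F$ by
\[
\langle\cG F,h\rangle=\langle F,\nabla\cS^*h\rangle.
\]
This is the solution of the forward Stokes problem with force $-\dv F$ and zero data. The operator $\cG$ is \emph{causal}: its values on $Q_t$ depend only on $F|_{Q_t}$. It vanishes on scalar multiples of the identity matrix. Let $Y$ be the space with norm
\[
\|w\|_Y=\|w\|_6+\|\nabla w\|_3.
\]
By Lemma \ref{lem:stokes}, $\cG:L^3(Q)\to Y$ is bounded and $\cG:L^3(Q)\to L^6(Q)$ is compact.

\subsection{Estimates that are uniform in the frequency}

For $\vartheta=\curl\psi$ with $\psi\in C_c^\infty(Q)^3$, set
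\[
\cT w=\cG(\vartheta\odot w),\qquad\cR w=\vartheta\odot\cT w.
\]
Although $\vartheta$ will be large, the next lemma shows that only the product $\|\psi\|_\infty\|\vartheta\|_\infty$ matters.

\begin{Lem}\label{lem:uniform}
Assume $\|\psi\|_\infty\|\vartheta\|_\infty\le M$. For $r\in Y$, the equation $u=r+\cT u$ has a unique solution in $L^3(Q)$, which depends causally on $r$. It has the form $u=w+\cT w$, where $w=r+\cG\cR w$ and
\[
\|w\|_Y+\|\cR w\|_6\le C\|r\|_Y,\qquad\|\cT w\|_6\le C\|\psi\|_\infty\|r\|_Y.
\]
The constant $C$ depends only on $M,T,\Omega$.
\end{Lem}

\begin{proof}
For fixed $\vartheta$, the operator $\cT:L^3(Q)\to L^6(Q)$ is bounded and causal. So Lemma \ref{lem:volterra} gives existence, uniqueness and causality.

Put $\psi^i=e_i\times\psi$. Then $\vartheta=\sum_i\partial_i\psi^i$, and for $w\in Y$
\[
\vartheta\odot w=\sum_i\big(\partial_i(\psi^i\odot w)-\psi^i\odot\partial_iw\big).
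\]
We apply \eqref{G2} to the first term and the bound for $\cG:L^3\to L^6$ to the second. This gives
\begin{equation}\label{TR}
\|\cT w\|_6\le C\|\psi\|_\infty\|w\|_Y,\qquad\|\cR w\|_6\le CM\|w\|_Y.
\end{equation}
Hence $\cR\cG:L^3(Q)\to L^6(Q)$ is causal with norm at most $CM$. By Lemma \ref{lem:volterra}, $F=(I-\cR\cG)^{-1}\cR r$ satisfies $\|F\|_3\le C\|r\|_Y$.

Let $w=r+\cG F$. Then $\|w\|_Y\le C\|r\|_Y$ and $F=\cR w$, so that $w=r+\cT^2w$. Therefore $(I-\cT)(w+\cT w)=r$. The remaining bounds follow from \eqref{TR}.
\end{proof}

\subsection{Construction of the vibration}

\begin{Lem}\label{lem:waves}
Let $H\in C^\infty(\overline\Omega)^3$ and $0<t_1\le T$. There are $\psi_m\in C_c^\infty(Q_{t_1})^3$ with
\[
\|\psi_m\|_\infty\to0,\qquad\sup_m\|\psi_m\|_\infty\|\curl\psi_m\|_\infty<\infty,
\]
whose operators $\cR_m$ have the following property. If $w_m$ is bounded in $Y$ and $w_m\to w$ in $L^2(Q)$, then
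\[
\cR_mw_m\rightharpoonup\one_{\{t<t_1\}}\big(H\odot w-4(H\cdot w)I\big)\qquad\text{weakly in }L^6(Q).
\]
\end{Lem}

\begin{proof}
\textbf{Step I: Decomposition of the stress.} For $l\ne i$ and $w\in\mathbb R^3$,
\[
\frac12\sum_\pm\big((e_l\pm e_i)\cdot w\big)(e_i\mp e_l)^{\otimes2}+3w_l\,e_i^{\otimes2}
=w_l\big(4e_i^{\otimes2}+e_l^{\otimes2}\big)-w_i\,e_i\odot e_l.
\]
The sum of the right-hand side over the two indices $i\ne l$ is $4w_lI-e_l\odot w$. Multiplying by $-H_l$ and summing over $l$, we obtain a finite decomposition
\begin{equation}\label{decomp}
H\odot w-4(H\cdot w)I=\sum_jc_j(\bx)\,(k_j\cdot w)\,\xi_j\otimes\xi_j,
\end{equation}
with $k_j\in\mathbb Z^3\setminus\{0\}$, constant vectors $\xi_j\perp k_j$, and $c_j\in C^\infty(\overline\Omega)$.

Write each $c_j$ as a difference of two strictly negative smooth functions, and replace $k_j$ by $-k_j$ in the second of the two resulting terms. In this way we arrange that all $c_j<0$. Multiplying the $k_j$ by positive integers, we also arrange that the lengths $|k_j|$ are distinct.

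\textbf{Step II: The waves.} Let $\chi\in C_c^\infty(Q_{t_1})$ with $0\le\chi\le1$, and let $N\in\mathbb N$. Set
\[
a_j=\chi\sqrt{-2|k_j|^2c_j},\qquad\theta_j=Nk_j\cdot\bx+N^2|k_j|^2t,\qquad
\psi=N^{-\frac12}\sum_ja_j\sin\theta_j\,\frac{\xi_j\times k_j}{|k_j|^2}.
\]
Then
\begin{equation}\label{theta}
N^{-\frac12}\vartheta=\sum_ja_j\cos\theta_j\,\xi_j+O(N^{-1})\qquad\text{uniformly on }Q.
\end{equation}
In particular $\|\psi\|_\infty\le CN^{-1/2}$ and, for large $N$, $\|\vartheta\|_\infty\le CN^{1/2}$, with $C$ independent of $\chi$.

Let $\Phi\in C_c^\infty(Q)$ be a symmetric matrix field, and put $\varphi=\cS^*(\Phi\vartheta)$. For $w\in Y$,
\begin{equation}\label{dual}
\langle\cR w,\Phi\rangle=2\langle\cT w,\Phi\vartheta\rangle=2\langle\vartheta\odot w,\nabla\varphi\rangle=\langle w,\Lambda\Phi\rangle,\qquad
\Lambda\Phi:=2\big(\nabla\varphi+\nabla\varphi^T\big)\vartheta.
\end{equation}
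To compute $\nabla\varphi$, we use the compactly supported functions
\[
\tilde\varphi=N^{-\frac52}\curl\sum_j\frac{a_j}{2|k_j|^4}(\sin\theta_j+\cos\theta_j)\,(\Phi\xi_j)\times k_j,\qquad
\tilde\pi=N^{-\frac12}\sum_ja_j\sin\theta_j\,\frac{k_j\cdot\Phi\xi_j}{|k_j|^2}.
\]
Let $P_j$ be the orthogonal projection onto $k_j^\perp$. The leading term of $\tilde\varphi$ is
\[
N^{-\frac32}\sum_j\frac{a_j}{2|k_j|^2}(\cos\theta_j-\sin\theta_j)P_j\Phi\xi_j.
\]
Since $(-\pt-\Delta)(\cos\theta_j-\sin\theta_j)=2N^2|k_j|^2\cos\theta_j$, we find
\[
-\pt\tilde\varphi-\Delta\tilde\varphi+\nabla\tilde\pi=\Phi\vartheta+N^{-\frac12}R_N.
\]
Here $R_N$ is a finite sum of terms $N^{-q}h\,e^{\pm i\theta_j}$, with $q\ge0$ and $h\in C_c^\infty(Q)$ independent of $N$. Thus $R_N\rightharpoonup0$ in $L^2(Q)$. The operator $\nabla\cS^*$ is compact on $L^2(Q)$, so $N^{1/2}\nabla(\tilde\varphi-\varphi)=\nabla\cS^*R_N\to0$ in $L^2(Q)$. Therefore
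\begin{equation}\label{gradphi}
N^{\frac12}\nabla\varphi=-\sum_j\frac{a_j}{2|k_j|^2}(\sin\theta_j+\cos\theta_j)\,(P_j\Phi\xi_j)\otimes k_j+o(1)\qquad\text{in }L^2(Q).
\end{equation}

We multiply \eqref{theta} and \eqref{gradphi}. Products of two different waves tend weakly to zero, because $k_j\ne\pm k_l$ for $j\ne l$. Also $\cos\theta_j(\sin\theta_j+\cos\theta_j)\rightharpoonup\frac12$. Using $k_j\cdot\xi_j=0$, we obtain as $N\to\infty$
\begin{equation}\label{limit}
\Lambda\Phi\rightharpoonup\chi^2\Lambda_\infty\Phi\quad\text{in }L^2(Q),\qquad\Lambda_\infty\Phi:=\sum_jc_j\,(\xi_j\cdot\Phi\xi_j)\,k_j.
\end{equation}
Moreover, $\limsup_N\|\Lambda\Phi\|_2\le C\|\Phi\|_2$ with $C$ independent of $\chi$.

\textbf{Step III: Removal of the cutoff.} Take cutoffs $\chi_m\to\one_{\{t<t_1\}}$ almost everywhere. Fix a countable set of symmetric fields $\Phi\in C_c^\infty(Q)$ that is dense among symmetric fields in $L^2(Q)$. The weak topology is metrizable on balls of $L^2(Q)$. By \eqref{limit} and a diagonal choice of $N=N_m\to\infty$, we obtain $\psi_m$ with the stated bounds such that
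\[
\Lambda_m\Phi\rightharpoonup\one_{\{t<t_1\}}\Lambda_\infty\Phi\qquad\text{in }L^2(Q)
\]
for each $\Phi$ in this set. If $w_m\to w$ in $L^2(Q)$, then \eqref{dual} gives
\[
\langle\cR_mw_m,\Phi\rangle\to\langle w,\one_{\{t<t_1\}}\Lambda_\infty\Phi\rangle.
\]
The fields $\cR_mw_m$ are symmetric, and bounded in $L^6(Q)$ by \eqref{TR}. The lemma follows from \eqref{decomp}.
\end{proof}

\subsection{Passing to the limit in the nonlinear problem}

\begin{proof}[Proof of Proposition \ref{prop:vib}]
Take $\psi_m$ from Lemma \ref{lem:waves} with $H=\lambda\beta$, and let $\cT_m$ be the associated operators. If the proposition is false, then for each large $m$ there is $(u_{0,m},g_m)\in\cD_K$ for which its conclusion fails with $\psi=\psi_m$. We pass to subsequences without changing notation.

We may assume that these pairs converge weakly to some $(u_0,g)\in\cD_K$. Let $S_m$ be the solution of the Stokes problem with initial value $u_{0,m}$ and force $g_m$, and let $S$ be the one for $(u_0,g)$. The $S_m$ are bounded in $H^1(0,T;L^2)\cap L^2(0,T;H^2)$. Hence they are bounded in $L^{10}(Q)$ and their gradients are bounded in $L^{10/3}(Q)$. So $S_m$ is bounded in $Y$, and $S_m\to S$ in $L^6(Q)$ by the Aubin-Lions lemma.

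Let $M_0=\sup_{U\in\mathcal U}\|U\|_6$, and let $u_m$ be the maximal strong solution of \eqref{pert} for the $m$-th data. Let $T_m$ be the supremum of the times $t\le T$ such that $u_m$ exists on $[0,t]$ and $\|u_m\|_{L^6(Q_t)}\le M_0+1$. By \eqref{std}, $u_m$ exists on $[0,T_m]$, and
\begin{equation}\label{alt}
\text{either}\quad T_m=T\quad\text{or}\quad\|u_m\|_{L^6(Q_{T_m})}=M_0+1.
\end{equation}
Assume $T_m\to T_*$, and put
\[
F_m=\one_{\{t<T_m\}}\big(u_m\otimes u_m+b\odot u_m\big),\qquad r_m=S_m+\cG F_m,\qquad\tilde u_m=(I-\cT_m)^{-1}r_m.
\]
By causality, $\tilde u_m=u_m$ on $Q_{T_m}$. The $F_m$ are bounded in $L^3(Q)$, so the $r_m$ are bounded in $Y$.

Write $\tilde u_m=w_m+\cT_mw_m$ as in Lemma \ref{lem:uniform}, so that
\[
w_m=S_m+\cG(F_m+\cR_mw_m).
\]
The $w_m$ are bounded in $Y$, the $\cR_mw_m$ are bounded in $L^6(Q)$, and $\|\cT_mw_m\|_6\to0$. Since $\cG$ is compact, $w_m$ and $\tilde u_m$ converge in $L^6(Q)$ to a common limit $w$. Then $F_m\to\one_{\{t<T_*\}}(w\otimes w+b\odot w)$ in $L^3(Q)$, and Lemma \ref{lem:waves} identifies the weak limit of $\cR_mw_m$. Hence
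\[
w=S+\cG\big(w\otimes w+(b+\lambda\one_{\{t<t_1\}}\beta)\odot w\big)\qquad\text{on }Q_{T_*}.
\]

The solution $U\in\mathcal U$ of \eqref{av} with data $(u_0,g)$ satisfies the same equation. If $w=U$ on $Q_t$ and $E=(t,t+h)\times\Omega\subset Q_{T_*}$, then
\[
\|w-U\|_{L^6(E)}\le C\big\||w|+|U|+1\big\|_{L^6(E)}\|w-U\|_{L^6(E)}.
\]
For small $h$ this forces $w=U$ on $E$. Thus $w=U$ on $Q_{T_*}$.

Consequently $\|u_m\|_{L^6(Q_{T_m})}\to\|U\|_{L^6(Q_{T_*})}\le M_0$. By \eqref{alt}, $T_m=T$ for large $m$, and then $\|u_m-U\|_6\to0$. This contradicts the choice of the data.
\end{proof}

\section{Estimates for the averaged problem: Proof of Proposition \ref{prop:av}}\label{sec:av}

Fix $d_0>0$ and $d\in C^\infty(\overline\Omega)$ such that $d=\operatorname{dist}(\cdot,\partial\Omega)$ where this distance is at most $d_0$, and $d\ge d_0$ elsewhere.

\subsection{Choice of the drift}

Let $\Gamma$ be the set of symmetric $3\times3$ matrices $S$ for which $S+\frac1{20}(\tr S)I$ is positive definite. It is an open convex cone containing all nonzero positive semidefinite matrices. If $S\in\Gamma$, then $\tr S>0$ and
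\begin{equation}\label{cone}
-\tfrac1{20}(\tr S)\,I\le S\le\tfrac{11}{10}(\tr S)\,I.
\end{equation}

\begin{Lem}\label{lem:drift}
There is $\rho\in C^\infty(\overline\Omega)$ such that $\beta=\nabla\rho$ satisfies $\beta=\nu$ on $\partial\Omega$ and $\nabla\beta\in\Gamma$ on $\overline\Omega$.
\end{Lem}

\begin{proof}
In the channel take $\rho=y^2/2$. In a bounded domain, let $\zeta$ be smooth, zero near $\partial\Omega$ and equal to one on $\{d\ge d_0/2\}$. Put
\[
\rho=\kappa^{-1}e^{-\kappa d}+e^{-3\kappa d_0/4}\,\zeta\,|\bx|^2.
\]
On $\partial\Omega$ we have $\nabla\rho=-\nabla d=\nu$. Now let $\kappa\to\infty$. On $\{d\le d_0/2\}$,
\[
\nabla^2\rho=\kappa e^{-\kappa d}\big(\nabla d\otimes\nabla d+o(1)\big).
\]
On $\{d_0/2<d<d_0\}$, the Hessian of the first term has this same form, and that of the second is a positive multiple of $I$. On $\{d\ge d_0\}$, we have $\nabla^2\rho=e^{-3\kappa d_0/4}(2I+o(1))$. The errors are uniform, so $\nabla^2\rho\in\Gamma$ for large $\kappa$.
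\end{proof}

We fix this $\beta$ and put $\gamma=\frac1{10}\min\dv\beta>0$. If $Z$ is divergence-free, then
\[
\dv(\beta\odot Z)=\beta\cdot\nabla Z+(\nabla\beta)Z+(\dv\beta)Z.
\]
Integration by parts and \eqref{cone} give
\begin{equation}\label{coercive}
\int_\Omega\dv(\beta\odot Z)\cdot Z=\frac12\int_{\partial\Omega}|Z|^2+\int_\Omega\Big(\frac{\dv\beta}2|Z|^2+Z\cdot(\nabla\beta)Z\Big)\ge4\gamma\|Z\|_{L^2}^2.
\end{equation}
This yields fast decay of the energy, which in three dimensions is not enough for regularity. We therefore construct an accurate approximate solution.

\subsection{The outer solution}

\begin{Lem}\label{lem:outer}
For $u_0\in V\cap H^5$, the problem
\begin{equation}\label{outer}
\partial_sZ+\dv(\beta\odot Z)+\nabla\pi=0,\qquad\dv Z=0,\qquad Z\cdot\nu|_{\partial\Omega}=0,\qquad Z(0)=u_0
\end{equation}
has a solution for $s\ge0$ such that
\[
\|Z(s)\|_{H^5}+\|\partial_sZ(s)\|_{H^4}\le C(\Omega)\,e^{-\gamma s}\|u_0\|_{H^5}.
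\]
\end{Lem}

\begin{proof}
The flow $X_s$ of $-\beta$ maps $\overline\Omega$ into itself for $s\ge0$. The pull-back $E_sZ=(\nabla X_s)^T(Z\circ X_s)$ is a $C_0$-semigroup on each $H^m(\Omega)$. Since $\nabla\beta$ is symmetric, it solves $\partial_sZ+\beta\cdot\nabla Z+(\nabla\beta)Z=0$. It maps gradients to gradients, so $\PP E_s$ is a $C_0$-semigroup on $\PP H^m$. Adding the bounded operator $Z\mapsto-\PP((\dv\beta)Z)$ to its generator, we solve \eqref{outer} in every $\PP H^m$. By density it suffices to prove the estimate for smooth data in $\PP H^5$.

By \eqref{coercive}, $\|Z(s)\|_{L^2}\le e^{-4\gamma s}\|u_0\|_{L^2}$. With $\omega=\curl Z$, we have $\beta\cdot\nabla Z+(\nabla\beta)Z=\nabla(\beta\cdot Z)-\beta\times\omega$. Hence
\[
\partial_s\omega+\beta\cdot\nabla\omega-(\nabla\beta)\omega+2(\dv\beta)\,\omega=-\nabla\dv\beta\times Z.
\]
We apply $\nabla^4$ and pair with $\nabla^4\omega$. The boundary term $\frac12\int_{\partial\Omega}|\nabla^4\omega|^2$ has the good sign. The commutator of $\nabla^4$ with $\beta\cdot\nabla$ has four terms of top order, in each of which $\nabla\beta$ acts on one derivative index. By \eqref{cone}, the interior terms of top order add up to at least
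\[
\Big(2-\frac12-\frac{11}{10}-\frac4{20}\Big)(\dv\beta)\,|\nabla^4\omega|^2\ge2\gamma\,|\nabla^4\omega|^2.
\]
Therefore
\[
\frac12\frac d{ds}\|\nabla^4\omega\|_{L^2}^2+2\gamma\|\nabla^4\omega\|_{L^2}^2\le C\|Z\|_{H^4}\|\nabla^4\omega\|_{L^2}\le\gamma\|\nabla^4\omega\|_{L^2}^2+C\|Z\|_{L^2}^2.
\]
In the last step we used interpolation and the div-curl estimate
\[
\|Z\|_{H^5}\le C\big(\|\nabla^4\omega\|_{L^2}+\|Z\|_{L^2}\big).
\]
Gr\"onwall's inequality gives the bound for $Z$. The bound for $\partial_sZ=-\PP\dv(\beta\odot Z)$ follows.
\end{proof}

\subsection{The boundary layer and the remainder}

\begin{proof}[Proof of Proposition \ref{prop:av}]
Constants may depend on $\Omega,b,K$ but not on $\lambda\ge1$.

\textbf{Step I: The approximate solution.} We evaluate $Z$ and $\pi$ at $s=\lambda t$, put $\Xi=\nabla d\times Z$, and define
\[
U^a=Z+\lambda^{-1}\curl\big((1-e^{-\lambda d})\,\Xi\big)=Z+e^{-\lambda d}B_0+\lambda^{-1}(1-e^{-\lambda d})B_1,
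\]
where $B_0=\nabla d\times\Xi$ and $B_1=\curl\Xi$. On $\partial\Omega$ we have $B_0=-Z$, because $Z\cdot\nu=0$. Hence $U^a(t)\in V$. By Lemma \ref{lem:outer}, $Z,B_0,B_1$ are $O(e^{-\gamma\lambda t})$ in $C^2(\overline\Omega)$, and their $t$-derivatives are $O(\lambda)$ in $C(\overline\Omega)$. In particular,
\begin{equation}\label{Ua}
|U^a|\le Ce^{-\gamma\lambda t},\qquad|\nabla U^a|\le Ce^{-\gamma\lambda t}\big(1+\lambda e^{-\lambda d}\big).
\end{equation}

Let $\mathcal L=\pt-\Delta+\lambda(\beta\cdot\nabla+\nabla\beta+\dv\beta)$. Then $\mathcal LZ+\lambda\nabla\pi=-\Delta Z=O(1)$, and $\mathcal L(\lambda^{-1}B_1)=O(1)$. With $B_2=B_0-\lambda^{-1}B_1$, the remaining part of $U^a$ satisfies
\[
\mathcal L(e^{-\lambda d}B_2)=-\lambda^2\big(\beta\cdot\nabla d+|\nabla d|^2\big)e^{-\lambda d}B_2+O(\lambda e^{-\lambda d}).
\]
The function $\beta\cdot\nabla d+|\nabla d|^2$ vanishes on $\partial\Omega$, so it is $O(d)$. Together with \eqref{Ua}, this shows that the error
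\[
\mathcal E=\mathcal LU^a+\lambda\nabla\pi+\dv\big(U^a\otimes U^a+b\odot U^a\big)
\]
satisfies $|\mathcal E|\le C(1+\lambda e^{-\lambda d/2})$. We use Hardy's inequality $\|W/d\|_{L^2}\le C\|\nabla W\|_{L^2}$ and the bound $\|\lambda d\,e^{-\lambda d/2}\|_{L^2}\le C\lambda^{-1/2}$. For $W\in V$ they give
\begin{equation}\label{err}
\|g-\mathcal E\|_{L^2}^2\le C\lambda,\qquad\Big|\int_\Omega(g-\mathcal E)\cdot W\Big|\le C\|W\|_{L^2}+C\lambda^{-\frac12}\|\nabla W\|_{L^2}.
\end{equation}

\textbf{Step II: The remainder.} On the lifespan of $U$, the field $W=U-U^a$ takes values in $V$ and solves
\begin{equation}\label{W}
\pt W-\Delta W+\nabla P+\lambda\dv(\beta\odot W)+\dv\big(W\otimes W+(U^a+b)\odot W\big)=g-\mathcal E.
\end{equation}
At $t=0$ we have $B_0=O(d)$, since $u_0$ vanishes on $\partial\Omega$. Thus
\begin{equation}\label{W0}
|W(0)|\le C\lambda^{-1},\qquad|\nabla W(0)|\le C.
\end{equation}

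We first test \eqref{W} with $W$. The term containing $U^a+b$ is bounded by $C\|W\|_{L^2}\|\nabla W\|_{L^2}$. By \eqref{coercive} and \eqref{err}, for large $\lambda$,
\begin{equation}\label{WL2}
\frac d{dt}\|W\|_{L^2}^2+\|\nabla W\|_{L^2}^2+\gamma\lambda\|W\|_{L^2}^2\le C\lambda^{-1}.
\end{equation}

Next we test \eqref{W} with $-\PP\Delta W$. By \eqref{Ua} and Poincar\'e's inequality, the terms containing $\beta$ or $U^a+b$ have $L^2$ norm at most $C\lambda\|\nabla W\|_{L^2}$. Also
\[
\|W\cdot\nabla W\|_{L^2}^2\le C\|\nabla W\|_{L^2}^3\|\PP\Delta W\|_{L^2}.
\]
Together with \eqref{err}, this gives
\begin{equation}\label{WH1}
\frac d{dt}\|\nabla W\|_{L^2}^2\le C_1\lambda^2\|\nabla W\|_{L^2}^2+C_1\|\nabla W\|_{L^2}^6+C_1\lambda.
\end{equation}

Put
\[
J=\|\nabla W\|_{L^2}^2+(C_1+1)\lambda^2\|W\|_{L^2}^2.
\]
For large $\lambda$, \eqref{W0}, \eqref{WL2} and \eqref{WH1} imply
\[
J'\le-\gamma\lambda J+C_1J^3+C_2\lambda,\qquad J(0)\le C_2.
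\]
Let $C_3=C_2(1+2/\gamma)$. If $\gamma\lambda>2C_1C_3^2$, the right-hand side of the differential inequality is negative at $J=C_3$. Hence $J\le C_3$ throughout the lifespan. So $U$ exists on $[0,T]$, with $\|W\|_{L^2}\le C\lambda^{-1}$ and $\|\nabla W\|_{L^2}\le C$. Adding \eqref{Ua} gives the three stated bounds.
\end{proof}

\section{Estimates for the density: Proof of Proposition \ref{prop:dens}}\label{sec:dens}

\subsection{The $L^\infty$ bound}

\begin{proof}[Proof of Proposition \ref{prop:dens}(i)]
We use the Moser-Alikakos iteration \cite{Al}. Let $p\ge4$ and $h=n^{p/2}$. We have
\[
\int_\Omega n^{p+1}\le B\|h\|_{L^4}^2,\qquad\|h\|_{L^4}^2\le C\|h\|_{H^1}^{9/5}\|h\|_{L^1}^{1/5}.
\]
So \eqref{Lp} gives, with $C=C(\Omega,B)$,
\[
\frac d{dt}\|h\|_{L^2}^2+2\|h\|_{H^1}^2\le Cp\|h\|_{L^4}^2\le\|h\|_{H^1}^2+Cp^{10}\|h\|_{L^1}^2.
\]
The numbers $L_p=\max\{K,\sup_t\|n\|_{L^p}\}$ therefore satisfy $L_p\le(Cp^{10})^{1/p}L_{p/2}$. We iterate over $p=2^j$. The product of the factors converges, which proves the claim.
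\end{proof}

\subsection{Construction of the mixing flow}

Flows that enhance dissipation are well known, see \cite{CKRZ,IXZ}. We give a short construction that works in any domain and leaves the boundary values unchanged.

\begin{proof}[Proof of Proposition \ref{prop:dens}(ii)]
Call an operator \emph{admissible of duration $s$} if it is the map $\tilde n(0)\mapsto\tilde n(s)$ for some divergence-free $b$ with $b-v_*\in C_c^\infty(Q_s)$. These operators are contractions of $L^2(\Omega)$. Products of admissible operators are admissible, and their durations add. The operator $G_s$ corresponding to $b=v_*$ is compact, and $G_s\to I$ strongly as $s\to0$.

Let $\cM_t$ be the strong closure of the set of admissible operators of duration at most $t$, and let $\cM=\bigcap_{t>0}\cM_t$. Then $\cM$ is closed under products and strong limits. It is also closed under weak limits of sequences. Indeed, if $S_j\in\cM$ and $S_j\to S$ weakly, then $G_sS_j\to G_sS$ strongly. So $G_sS\in\cM_{2s}$, and we let $s\to0$.

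\textbf{Step I: $\Pi_0\in\cM$.} Let $w\in C_c^\infty(\Omega)^3$ be divergence-free, with flow $X_\sigma$. Then the map $h\mapsto h\circ X_\sigma^{-1}$ belongs to $\cM$. To see this, take
\[
b=v_*+\sigma s^{-1}\eta(t/s)\,w,\qquad\eta\in C_c^\infty(0,1),\quad\textstyle\int\eta=1.
\]
For $h\in C_c^\infty(\Omega)$, the function obtained by transporting $h$ along $b-v_*$ solves the advection-diffusion equation with an error that is bounded independently of $s$. So at time $s$ it differs from $\tilde n(s)$ by $O(s)$ in $L^2$.

Now take a ball $B(\bx_0,R)\Subset\Omega$ and $i\in\{1,2,3\}$. Let
\[
w=\exp\Big(-\frac1{R^2-|\bx-\bx_0|^2}\Big)\,e_i\times(\bx-\bx_0)
\]
in the ball, and $w=0$ outside. This flow rotates each sphere about the axis $\bx_0+\mathbb Re_i$, at a speed that is strictly decreasing in the radius. Expand in the angle of rotation and apply the Riemann-Lebesgue lemma. As $\sigma\to\infty$, the maps $h\mapsto h\circ X_\sigma^{-1}$ converge weakly to the orthogonal projection onto the functions that are axisymmetric inside the ball. So this projection lies in $\cM$.

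If two orthogonal projections $P,P'$ lie in $\cM$, so does the projection onto the intersection of their ranges. By von Neumann's theorem it is the strong limit of $(PP')^j$. Taking monotone limits, the same holds for countably many projections. We use all $i$ and all balls with rational center and radius. A function $h$ in the common range satisfies $(\bx-\bx_0)\times\nabla h=0$ in each such ball, in the sense of distributions. On the overlap of three balls with noncollinear centers this gives $\nabla h=0$. Since $\Omega$ is connected, $h$ is constant. Hence $\Pi_0\in\cM$.

\textbf{Step II: $\Pi\in\cM$.} Only condition (D) remains. There $G_s1=e^{s\Delta}1$, so
\[
\Pi_0G_s\Pi_0=m(s)\Pi_0,\qquad m(s)=|\Omega|^{-1}\int_\Omega e^{s\Delta}1.
\]
As $1\notin H_0^1(\Omega)$, the spectral theorem gives $(1-m(s))/s\to\infty$ as $s\to0$. Hence the operators $m(t/j)^j\,\Pi_0\in\cM_{2t}$ tend to zero as $j\to\infty$. So $0\in\cM$.

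\textbf{Step III: Conclusion.} Take admissible operators $S_j$ of durations $s_j\le T/3$ with $S_j\to\Pi$ strongly. Since $G_{T/3}$ is compact, $S_jG_{T/3}\to\Pi G_{T/3}=\Pi$ in operator norm. For large $j$, the operator $G_{2T/3-s_j}S_jG_{T/3}$ is admissible of duration $T$ and satisfies the required inequality.
\end{proof}

\appendix
\section{}

\subsection{Estimates for the Stokes system}

We use maximal $L^p$ regularity in the following form. For $1<p<\infty$ and $h\in L^p(Q)$, the problem \eqref{back} has a unique solution $\varphi=\cS^*h$ with
\begin{equation}\label{MR}
\|\pt\varphi\|_p+\|\varphi\|_{L^p(0,T;W^{2,p})}\le C(p,T,\Omega)\|h\|_p,
\end{equation}
and the same is true forward in time. See Solonnikov \cite{So} and Giga-Sohr \cite{GS} for bounded domains, and Sauer \cite{Sa} for partially periodic domains. By the Aubin-Lions lemma, $\nabla\cS^*$ is compact on $L^p(Q)$.

\begin{Lem}\label{lem:stokes}
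The operator $\cG$ is bounded from $L^3(Q)$ to $Y$, and compact from $L^3(Q)$ to $L^6(Q)$. If $F\in L^6(Q)$ vanishes near $\partial\Omega$ and $\partial_iF\in L^3(Q)$, then
\begin{equation}\label{G2}
\|\cG\partial_iF\|_6\le C\|F\|_6.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{MR} and the parabolic Sobolev embedding, $\nabla\cS^*$ maps $L^{6/5}(Q)$ into $L^q(Q)$ with $\frac1q=\frac56-\frac15$. Since $q>\frac32$, it is compact from $L^{6/5}(Q)$ to $L^{3/2}(Q)$. By duality, $\cG:L^3(Q)\to L^6(Q)$ is compact.

For smooth $h$, integration by parts and \eqref{MR} give
\[
|\langle\cG\partial_iF,h\rangle|=|\langle F,\partial_i\nabla\cS^*h\rangle|\le C\|F\|_6\|h\|_{6/5}.
\]
This is \eqref{G2}.

Finally, the forward solution operator maps $L^3(0,T;L^3)$ to $L^3(0,T;W^{2,3})$. By duality with \eqref{MR}, it also maps $L^3(0,T;(W^{2,3/2})')$ to $L^3(0,T;L^3)$. These Sobolev spaces carry no boundary conditions. By complex interpolation it maps $L^3(0,T;(W^{1,3/2})')$ to $L^3(0,T;W^{1,3})$. Applying this to the functional $\varphi\mapsto\int_\Omega F:\nabla\varphi$, we get $\|\nabla\cG F\|_3\le C\|F\|_3$.
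\end{proof}

\begin{Lem}\label{lem:volterra}
Let $\mathcal K:L^3(Q)\to L^6(Q)$ be linear and causal, with norm at most $M$. Then $I-\mathcal K$ has a causal inverse on $L^3(Q)$, whose norm is bounded in terms of $M$, $T$ and $|\Omega|$.
\end{Lem}

\begin{proof}
Divide $(0,T)$ into intervals of length $h$, where $(h|\Omega|)^{1/6}M\le\frac12$. With respect to this division, $\mathcal K$ is a block triangular operator on $L^3(Q)$. By H\"older's inequality its diagonal blocks have norm at most $\frac12$. We solve for the blocks one after another.
\end{proof}

\subsection{Small perturbations of the reference flow}

\begin{Lem}\label{lem:small}
There are $\epsilon_0,C>0$, depending on $\Omega$ and $v_*$, such that the following holds. If $u_0\in V$ and
\[
\epsilon:=\|u_0\|_{H^1}+\|g\|_{L^2(0,\infty;L^2)}\le\epsilon_0,
\]
then \eqref{pert} with $b=v_*$ and $\vartheta=0$ has a global strong solution. It satisfies $\|u(t)\|_{H^1}\le C\epsilon$ for all $t$, and $\|u(t)\|_{H^1}\to0$ as $t\to\infty$.
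\end{Lem}

\begin{proof}
The operator $u\mapsto\PP(\Delta u-\dv(v_*\odot u))$ has compact resolvent and generates an analytic semigroup on $\PP L^2$. All its eigenvalues have negative real part. This is clear for $v_*=0$. For the Couette flow it is Romanov's theorem \cite{Ro}, which holds for every $A$ and every wave number.

The linearized problem therefore has maximal $L^2$ regularity on $(0,\infty)$. That is, its solution has norm at most $C\epsilon$ in
\[
\mathbb E=H^1(0,\infty;L^2)\cap L^2(0,\infty;H^2\cap V).
\]
Since $\|u\cdot\nabla w\|_{L^2(0,\infty;L^2)}\le C\|u\|_{\mathbb E}\|w\|_{\mathbb E}$, the contraction principle gives a solution with $\|u\|_{\mathbb E}\le C\epsilon$. The space $\mathbb E$ embeds into the bounded continuous $V$-valued functions that vanish at infinity.
\end{proof}

\end{document}
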